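# Null distributions of the Henze–Jiménez-Gamero–Meintanis tests of multinormality for all weights, including for GARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henze, Jiménez-Gamero and Meintanis test for $d$-variate normality by comparing the product of the empirical cosine transform and the empirical moment generating function with 1, under the weight $e^{-\gamma|t|^2}$. Their limit theory requires $\gamma>1$. We determine the limit null distributions of both of their statistics for every $\gamma>0$ and every $d$, for i.i.d. data and for GARCH residuals. The quadratic statistic has a phase transition at $\gamma=1$, and the linear statistic has one at $\gamma=1/2$. Below these values the limits are stable laws, or mixtures built from them if $d=1$. At the critical values the type of the limit depends on the dimension. As a consequence, the quadratic test loses consistency at $\gamma=2/3$.

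AMS classification numbers: 62H15, 62G20, 60F05.

## 1 Introduction

Let $X$ be a centred non-degenerate $d$-variate random vector whose moment generating function (MGF) $M_X$ is finite everywhere, and put $R_X(t)=\mathbb E\cos(t^\top X)$. Then $R_XM_X\equiv1$ if and only if $X$ is normal. This was shown by Henze, Jiménez-Gamero and Meintanis (2019), henceforth HJM, building on Volkmer (2014). HJM turned the identity into a quadratic statistic $T_{n,\gamma}$ and a linear statistic $\widetilde T_{n,\gamma}$, both defined for every $\gamma>0$. Their main theorem gives the limit null distributions for $\gamma>1$.

We remove this restriction. For $\gamma\le1$ the formal covariance operator has infinite trace, and the largest observations can take over. The types of the limit laws are as follows.

| Statistic | Above the critical weight | At the critical weight | Below it ($d\ge2$) |
|---|---|---|---|
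| $T_{n,\gamma}$, critical at $\gamma=1$ | weighted $\chi^2$ sum (HJM) | normal if $d\le2$; Lévy if $d\ge3$ | positive stable, index $\gamma/2$ |
| $\widetilde T_{n,\gamma}$, critical at $\gamma=1/2$ | normal (HJM for $\gamma>1$) | normal if $d\le3$; normal plus Cauchy if $d=4$; Cauchy if $d\ge5$ | symmetric stable, index $2\gamma$ |

Section 2 recalls the statistics and related work, and Section 3 states the limit theorems for i.i.d. data. Section 4 deduces the consistency threshold. Section 5 treats GARCH models, and Section 6 concludes. The proofs of the limit theorems are in Section 7.

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\kappa_d$ for the volume of the unit ball, and $x_+=\max(x,0)$. For $\gamma\ge0$ let $w_\gamma(t)=e^{-\gamma|t|^2}$ and $\mathrm L^2_\gamma=\mathrm L^2(\mathbb R^d,w_\gamma(t)\,dt)$, with inner product $\langle\cdot,\cdot\rangle_\gamma$ and norm $\|\cdot\|_\gamma$. The subscript of a norm is always the weight parameter. Unspecified integrals are over $\mathbb R^d$, and $C$ is a constant that may change from line to line. Finally,
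$$r=r_n=\sqrt{2\log n},\qquad \ell_n=\frac{(\log n)^{d/2-1}}{\Gamma(d/2)} .$$

## 2 The test statistics

Let $X_1,\dots,X_n$, $n>d$, be i.i.d. copies of an absolutely continuous vector $X$. The hypothesis $H_0$ states that $X$ is normal. With the sample mean $\overline X_n$ and the sample covariance matrix $S_n$ (divisor $n$), put $Y_{n,j}=S_n^{-1/2}(X_j-\overline X_n)$ and
$$R_n(t)=\frac1n\sum_{j=1}^n\cos(t^\top Y_{n,j}),\qquad M_n(t)=\frac1n\sum_{j=1}^ne^{t^\top Y_{n,j}},\qquad U_n=\sqrt n\,(R_nM_n-1).$$
The statistics of HJM are
$$T_{n,\gamma}=\|U_n\|_\gamma^2,\qquad \widetilde T_{n,\gamma}=\langle U_n,1\rangle_\gamma .$$
Both are affine invariant, so under $H_0$ we take $X\sim\mathrm N_d(0,\mathrm I_d)$.

The related MGF tests of Henze and Koch (2020), Henze and Jiménez-Gamero (2019) and Henze and Visagie (2020) also have a limit theory only for large weight parameters; see the survey of Ebner and Henze (2020). The recent spectral results of Ebner et al. (2026) and Gkoumas et al. (2026) concern tests based on the characteristic function alone, where no such restriction arises. We know of no earlier limit law for $T_{n,\gamma}$ or $\widetilde T_{n,\gamma}$ with $\gamma\le1$.

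At a single argument of order $\sqrt{\log n}$, the empirical MGF of a normal sample is the partition function of the random energy model. Its transition from normal to stable fluctuations was established by Bovier, Kurkova and Löwe (2002). See also Ben Arous, Bogachev and Molchanov (2005) and, for complex arguments and local functional limits, Kabluchko and Klimovsky (2014). We borrow truncation near the sample maximum from this literature, and the Poisson series for stable laws from LePage, Woodroofe and Zinn (1981). The additional difficulty here is that a product of two dependent transforms is integrated over all scales and directions.

## 3 Asymptotic null distribution in the i.i.d. case

The limits are built from the following independent objects:

- the arrival times $\Gamma_1<\Gamma_2<\cdots$ of a unit-rate Poisson process;
- standard normal variables $N,N_1,N_2,\dots$ and fair signs $\epsilon_1,\epsilon_2,\dots$;
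- centred stationary Gaussian fields $\xi,\xi_1,\xi_2,\dots$ on $\mathbb R^d$ with covariance $\frac12e^{-|s-t|^2/2}$.

Put $s_\gamma^2=\operatorname{Var}\langle\xi,1\rangle_\gamma=\frac12\pi^d(\gamma^2+\gamma)^{-d/2}$. For $d\ge2$ let
$$\Lambda_\gamma=\sum_{i\ge1}\Gamma_i^{-2/\gamma}\|\xi_i\|_\gamma^2\quad(\gamma\le1),\qquad \widetilde\Lambda_\gamma=s_\gamma\sum_{i\ge1}\Gamma_i^{-1/(2\gamma)}N_i\quad(\gamma\le\tfrac12).$$
For $d=1$ let $S_\pm=\sum_i\Gamma_i^{-1/\gamma}\mathbf 1\{\epsilon_i=\pm1\}$ and
$$\Lambda_\gamma=(S_+^2+S_-^2)\|\xi\|_\gamma^2\quad(\gamma<1),\qquad \widetilde\Lambda_\gamma=s_\gamma N\sum_{i\ge1}\Gamma_i^{-1/(2\gamma)}\quad(\gamma<\tfrac12).$$
Finally, put
$$c_n=\kappa_d\Big[\big(\tfrac12+2^{-d}\big)r^d-\frac{d}{2\sqrt\pi}\,r^{d-1}\Big],\qquad u_d=\pi^{d/2}\kappa_d(1+2^{2-d}),\qquad v_d=(2\pi)^{d/2}\kappa_d(1+2^{-d}).$$

**Theorem 3.1** (The quadratic statistic). *Under $H_0$ the following holds.*

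*a) If $\gamma>1$, then $U_n\xrightarrow{\mathcal D}W$ in $\mathrm L^2_\gamma$, where $W$ is centred Gaussian with covariance kernel*
$$\mathcal C(s,t)=e^{s^\top t}+\cosh(s^\top t)+2\cos(s^\top t)-s^\top t-4 .$$
*Hence $T_{n,\gamma}\xrightarrow{\mathcal D}\|W\|_\gamma^2$.*

*b) If $\gamma=1$, then*
$$\frac{T_{n,1}-c_n}{r^{d/2}}\xrightarrow{\mathcal D}\mathrm N(0,u_d)\quad(d\le2),\qquad \frac{T_{n,1}-c_n}{\ell_n^2}\xrightarrow{\mathcal D}\Lambda_1\quad(d\ge3).$$

*c) If $0<\gamma<1$, then*
$$\frac{T_{n,\gamma}}{n^{2/\gamma-2}\,\ell_n^{2/\gamma}}\xrightarrow{\mathcal D}\Lambda_\gamma .$$

Part a) is Theorem 5.1 of HJM. We include a short proof, which bounds the product of the two estimation errors directly.

**Theorem 3.2** (The linear statistic). *Under $H_0$ the following holds.*

*a) If $\gamma>1/2$, then $\widetilde T_{n,\gamma}\xrightarrow{\mathcal D}\mathrm N(0,\sigma^2)$, where*
$$\sigma^2=2\pi^d\big[(\gamma^2-\tfrac14)^{-d/2}+(\gamma^2+\tfrac14)^{-d/2}-2\gamma^{-d}\big].$$

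*b) If $\gamma=1/2$, then*
$$\frac{\widetilde T_{n,1/2}}{r^{d/2}}\xrightarrow{\mathcal D}\mathrm N(0,v_d)\quad(d\le3),\qquad \frac{\widetilde T_{n,1/2}}{\ell_n}\xrightarrow{\mathcal D}\begin{cases}2\sqrt{v_4}\,N+\widetilde\Lambda_{1/2},&d=4,\\ \widetilde\Lambda_{1/2},&d\ge5.\end{cases}$$

*c) If $0<\gamma<1/2$, then*
$$\frac{\widetilde T_{n,\gamma}}{n^{1/(2\gamma)-1}\,\ell_n^{1/(2\gamma)}}\xrightarrow{\mathcal D}\widetilde\Lambda_\gamma .$$

HJM state part a) for $\gamma>1$. The two theorems show that the ranges in parts a) cannot be enlarged.

**Corollary 3.3.** *Under $H_0$, $T_{n,\gamma}$ is bounded in probability if and only if $\gamma>1$, and $\widetilde T_{n,\gamma}$ is bounded in probability if and only if $\gamma>1/2$.*

**Remark 3.4.** For $d\ge2$, the Laplace functional of the Poisson process gives
$$\mathbb Ee^{-u\Lambda_\gamma}=\exp\big\{-\Gamma(1-\tfrac\gamma2)\,\mathbb E\|\xi\|_\gamma^\gamma\;u^{\gamma/2}\big\},\qquad \mathbb Ee^{iu\widetilde\Lambda_\gamma}=\exp\big\{-\Gamma(1-\gamma)(s_\gamma^2u^2/2)^\gamma\big\}.$$
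Thus $\Lambda_1$ has a Lévy distribution and $\widetilde\Lambda_{1/2}$ has a Cauchy distribution. The case $d=1$ differs because the extreme observations gather in only two directions, in which the even function $R_n$ behaves identically.

**Remark 3.5.** The centring in Theorem 3.1 b) can be dropped if $d\ge5$. For $d=4$ it is of the same order as the fluctuations, and $T_{n,1}/\log^2n\xrightarrow{\mathcal D}9\pi^2/8+\Lambda_1$. For $d\le3$ we have $T_{n,1}/c_n\to1$ in probability.

## 4 Consistency

Fix $\alpha\in(0,1)$, and reject $H_0$ if $T_{n,\gamma}$ exceeds its exact null $(1-\alpha)$-quantile $k_n$. Let $\mathcal A$ be the class of absolutely continuous non-normal laws with an everywhere finite MGF. HJM proved consistency against $\mathcal A$ for $\gamma>1$.

**Theorem 4.1.** *The test is consistent against every law in $\mathcal A$ if and only if $\gamma>2/3$, or $\gamma=2/3$ and $d=1$. If $\gamma<2/3$, or $\gamma=2/3$ and $d\ge3$, its power tends to $0$ against every absolutely continuous law with bounded support.*

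*Proof.* For a standardized $X$ with law in $\mathcal A$, put $\Delta_X=\|R_XM_X-1\|_\gamma^2>0$. Then $\liminf T_{n,\gamma}/n\ge\Delta_X$ a.s. by Theorem 6.1 of HJM, whose proof is valid for all $\gamma>0$. If $X$ is bounded, dominated convergence gives $T_{n,\gamma}/n\to\Delta_X<\infty$ a.s.

By Theorem 3.1, $k_n=o(n)$ for $\gamma\ge1$. For $\gamma<1$, $k_n$ has the exact order $n^{2/\gamma-2}\ell_n^{2/\gamma}$, since $0<\Lambda_\gamma<\infty$ a.s. This settles every case except $\gamma=2/3$, $d=2$. There $k_n$ has the exact order $n$, so it suffices to find bounded laws with arbitrarily small $\Delta_X$.

Let $R_y,M_y$ be the transforms of $\mathrm N_2(0,\mathrm I_2)$ conditioned on $\{|x|\le y\}$, and let $m(t)=e^{|t|^2/2}$. The covariance matrix of this law is a multiple of $\mathrm I_2$ that increases to $\mathrm I_2$. For large $y$, its standardized version therefore satisfies
$$\Delta_X^{1/2}\le\|R_yM_y-1\|_{3/5}\le\sup|R_y-1/m|\cdot\|M_y\|_{3/5}+\|M_y/m-1\|_{3/5}.$$
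The supremum is at most $2e^{-y^2/2}$, and Minkowski's inequality gives $\|M_y\|_{3/5}\le Ce^{y^2/3}$. Also $M_y/m\to1$ boundedly. Hence $\Delta_X\to0$ as $y\to\infty$. ∎

## 5 Testing for normality in GARCH models

Now we observe $Z_1,\dots,Z_n$ from a strictly stationary process
$$Z_j=\Sigma_j^{1/2}(\theta_0)X_j,\qquad \Sigma_j(\theta)=\Sigma(Z_{j-1},Z_{j-2},\dots;\theta).$$
The innovations $X_j$ are i.i.d., $\Sigma_j(\theta)$ is positive definite, and $Z_j$ is measurable with respect to $\sigma(X_i:i\le j)$. The hypothesis $H_{0,G}$ states that $X_j\sim\mathrm N_d(0,\mathrm I_d)$.

Let $\widetilde\Sigma_j$ be the version of $\Sigma_j$ computed from initial values. Define $U_n$, $T_{n,\gamma}$ and $\widetilde T_{n,\gamma}$ as before, with $Y_{n,j}=\widetilde\Sigma_j^{-1/2}(\widehat\theta_n)Z_j$. Writing $P_j=\Sigma_j^{1/2}$, we assume:

- **(G.1)** $\sqrt n(\widehat\theta_n-\theta_0)=O_{\mathbb P}(1)$.
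- **(G.2)** Uniformly in $\theta$, $|\Sigma_j^{-1/2}|+|\widetilde\Sigma_j^{-1/2}|\le C$ and $|\Sigma_j^{1/2}-\widetilde\Sigma_j^{1/2}|\le C\varrho^j$ a.s., where $0<\varrho<1$. Moreover, $\mathbb E|Z_1|^\varsigma<\infty$ for some $\varsigma>0$.
- **(G.3)** $P_j$ is twice continuously differentiable on a ball around $\theta_0$. The suprema over this ball of $|P_j^{-1}\partial_k\partial_lP_j|$, $|P_j^{-1}\partial_kP_j|$ and $|P_j^{-1}P_j(\theta_0)|$ have finite moments of orders $p_1$, $p_2$ and $p_3$, where $1/p_1+1/p_3\le1$ and $2/p_2+1/p_3\le1$.

These conditions follow from (A.1)–(A.6) of HJM, with (A.6) read for each partial derivative. In (A.6) the two sums of reciprocals equal $1/2$.

**Theorem 5.1.** *Under $H_{0,G}$ and (G.1)–(G.3), all assertions of Theorems 3.1 and 3.2 hold with the same constants, except that the term $-s^\top t$ is absent from $\mathcal C(s,t)$.*

For $\gamma>1$ this recovers Theorem 7.1 of HJM.

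## 6 Conclusion

The limit null distributions of both statistics are now known for all weights and dimensions, and none of them depends on the GARCH parameters. The normal approximation for $\widetilde T_{n,\gamma}$ is valid on the larger range $\gamma>1/2$, whereas $T_{n,\gamma}$ should not be used with $\gamma<2/3$. We make no claim about finite-sample accuracy. At the critical weights our error terms are smaller than the main terms only by logarithmic factors, so simulated critical values remain advisable.

## 7 Appendix: Technical proofs

We prove the limit theorems under one condition that covers both models.

**(R)** For some filtration $(\mathcal F_j)$, the vector $X_j\sim\mathrm N_d(0,\mathrm I_d)$ is $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$. With probability tending to one,
$$\Big|Y_{n,j}-X_j-\beta_n-\sum_{k=1}^{k_0}\delta_{n,k}B_{j,k}X_j\Big|\le\Xi_n\big(n^{-1}D_j|X_j|+\eta^j\big),\qquad j\le n .$$
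Here $0<\eta<1$, and $\sqrt n\beta_n$, $\sqrt n\delta_{n,k}$ and $\Xi_n$ are $O_{\mathbb P}(1)$. The matrices $B_{j,k}$ and the variables $D_j\ge0$ are $\mathcal F_{j-1}$-measurable, with $\sup_j\mathbb E(|B_{j,k}|^2+D_j)<\infty$.

In the i.i.d. case (R) holds with $\Xi_n=0$. Take $\beta_n=-S_n^{-1/2}\overline X_n$, the entries of $S_n^{-1/2}-\mathrm I_d$ as $\delta_{n,k}$, and the matrix units as $B_{j,k}$.

*Notation and standard facts.* Let $X\sim\mathrm N_d(0,\mathrm I_d)$, $m(t)=e^{|t|^2/2}$, $V=m(X)$, $V_j=m(X_j)$ and $b_n=n\ell_n$. Suppressing $n$, put
$$G(t)=\frac1{\sqrt n}\sum_j\Big(\cos(t^\top X_j)-\frac1{m(t)}\Big),\qquad M(t)=\frac1n\sum_je^{t^\top X_j},\qquad L=\frac Mm,\qquad A=\sqrt n(L-1).$$
Then $U=GM+A$ is the process $U_n$ with $X_j$ in place of $Y_{n,j}$. Write $G^x=G(x+\cdot)$. We have
$$\mathbb E\,G(s)G(t)=\frac1{2m(s-t)}+\frac1{2m(s+t)}-\frac1{m(s)m(t)},\qquad \mathbb E[G(t)^2\mid X_j,X_k]\le C.\tag{7.1}$$
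Completing the square gives, for fixed $c\ge0$,
$$\|e^{c|t|}e^{t^\top x}\|_\gamma\le Ce^{C|x|}m(x)^{1/\gamma},\qquad \mathbb E[e^{c|X|}V^s]<\infty\quad(s<1).\tag{7.2}$$
For martingale differences $\zeta_j$ in a Hilbert space and $1<q\le2$, Burkholder's square function inequality yields
$$\mathbb E\Big\|\sum_j\zeta_j\Big\|^q\le C\sum_j\mathbb E\|\zeta_j\|^q.\tag{7.3}$$
Applying (7.2) with $1+\gamma$ in place of $\gamma$, we obtain
$$\|e^{c|t|}(L-1)\|_\gamma=O_{\mathbb P}(n^{1/q-1}),\qquad 1<q<1+\gamma,\ q\le2.\tag{7.4}$$
By the Cauchy–Schwarz inequality,
$$|\langle f,1\rangle_\gamma|\le C\|f\|_\lambda,\qquad 0<\lambda<2\gamma.\tag{7.5}$$

Order the sample so that $|X_{(1)}|>|X_{(2)}|>\cdots$. The $\chi^2_d$ tail gives $\mathbb P(V>v)\sim(\log v)^{d/2-1}/(\Gamma(d/2)v)$. Hence, by extreme value theory and Karamata's theorem (Resnick 1987), for fixed $k$, $s>1$ and $\varepsilon>0$,
$$\Big(\frac{V_{(i)}}{b_n}\Big)_{i\le k}\xrightarrow{\mathcal D}\Big(\frac1{\Gamma_i}\Big)_{i\le k},\qquad \frac n{b_n^s}\,\mathbb E\big[V^s\mathbf 1\{V\le\varepsilon b_n\}\big]\to\frac{\varepsilon^{s-1}}{s-1}.\tag{7.6}$$
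Moreover, $|X_{(i)}|=r+o_{\mathbb P}(1)$, and the directions $X_{(i)}/|X_{(i)}|$ are i.i.d. uniform and independent of the norms.

*Bulk and edge.* Put
$$\tau=nr^{-8d},\qquad \rho=\sqrt{2\log\tau}=r+O(r^{-1}\log r),\qquad \mu_n=1+r^{d-2}\log r,\qquad p(t)=\mathbb P(|X+t|\le\rho).$$
Let $\mathcal E_n$ be the $\sigma$-field generated by $X_j\mathbf 1\{V_j>\tau\}$, $j\le n$. It determines $X_{(1)},\dots,X_{(k)}$ outside an event of vanishing probability.

With $\phi_x(t)=e^{-|t-x|^2/2}$ we have $L=n^{-1}\sum_jV_j\phi_{X_j}$. Write $L=p+L^-+L^+$, where $L^+$ collects the terms with $V_j>\tau$. The remaining terms have total mean $p$, and $L^-$ is their centred sum.

Likewise, $a=A/m$ is the centred version of $n^{-1/2}\sum_jV_j^{1/2}\phi_{X_j/2}^2$. Write $a=a^-+a^+$ for its centred parts over $V_j\le\tau$ and $V_j>\tau$. Then
$$U/m=GL+a=H+GL^++a^++GL^-,\qquad H=Gp+a^-=\frac1{\sqrt n}\sum_jh_{X_j},\tag{7.7}$$
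where
$$h_x(t)=p(t)\cos(t^\top x)+e^{t^\top x-|t|^2}\mathbf 1\{|x|\le\rho\}-2p(t)/m(t).$$
Since $\int p=\kappa_d\rho^d$,
$$\|h_x\|_0+\int|h_x|\le C\big(r^d+m(x)^{1/2}\mathbf 1\{m(x)\le\tau\}\big)\le C\sqrt\tau.\tag{7.8}$$

The propositions used in Subsection 7.1 are proved in Subsection 7.2, independently of the theorems.

### 7.1 Proofs

**Proof of Theorem 3.1 a).** Write $U=A+mG+G(M-m)$. By Proposition 7.1, (7.2) and (7.3),
$$\|G(M-m)\|_\gamma=O_{\mathbb P}(n^{1/q-1}),\qquad 1<q<\min(\gamma,2).$$
In particular $\|U\|_\gamma=O_{\mathbb P}(1)$, because $A+mG$ is a normalized sum of centred i.i.d. elements of $\mathrm L_\gamma^2$ with finite second moment. Proposition 7.2 gives
$$U_n=A+mG+\sqrt n\,t^\top\beta_n+o_{\mathbb P}(1)\quad\text{in }\mathrm L^2_\gamma .$$

The covariance kernels of $A$ and $mG$ are $e^{s^\top t}-1$ and $\cosh(s^\top t)-1$, and their cross-covariance is $\cos(s^\top t)-1$. In the i.i.d. case $\sqrt n\beta_n=-\sqrt n\,\overline X_n+o_{\mathbb P}(1)$, which adds $-s^\top t$ to the kernel. The central limit theorem in Hilbert spaces completes the proof. ∎

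**Proof of Theorem 3.1 c).** For $0<\lambda<1$ we have $0<1/(1+\lambda)-1/2<1/\lambda-1$. Hence (7.4) and Proposition 7.2 give
$$\|U_n-GM\|_\lambda=O_{\mathbb P}(n^{1/\lambda-1-c}),\tag{7.9}$$
where $c>0$ can be chosen locally uniformly in $\lambda$. With $\nu_n=b_n^{1/\gamma}/n$, it remains to find the limit of $\|GM\|_\gamma^2/\nu_n^2$. Completing the square yields
$$\frac{GM\sqrt{w_\gamma}}{\nu_n}=\sum_j\Big(\frac{V_j}{b_n}\Big)^{1/\gamma}F_j,\qquad F_j(t)=G(t)e^{-\gamma|t-X_j/\gamma|^2/2},$$
and
$$\langle F_i,F_j\rangle_0=e^{-|X_i-X_j|^2/(4\gamma)}\,\big\|G^{(X_i+X_j)/(2\gamma)}\big\|_\gamma^2.\tag{7.10}$$
By (7.1) and (7.6), the norms of the terms with $V_j\le\varepsilon b_n$ have total expectation at most $C\varepsilon^{1/\gamma-1}+o(1)$. The number of other terms is bounded in probability. By Theorem 3.2 of Billingsley (1999), we may therefore keep only the $k$ largest observations and let $k\to\infty$ afterwards.

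If $d\ge2$, then $|X_{(i)}\pm X_{(j)}|\to\infty$ in probability for $i\ne j$. By (7.10) and Proposition 7.5, the mixed inner products tend to zero, and the squared norm converges in distribution to $\sum_{i\le k}\Gamma_i^{-2/\gamma}\|\xi_i\|_\gamma^2$.

If $d=1$, then $X_{(i)}=\pm r+o_{\mathbb P}(1)$ with independent fair signs. Since $G$ is even, (7.10) and Proposition 7.5 show that $\langle F_{(i)},F_{(j)}\rangle_0$ equals $\|G^{r/\gamma}\|_\gamma^2+o_{\mathbb P}(1)$ for equal signs and $o_{\mathbb P}(1)$ for opposite signs.

In both cases, letting $k\to\infty$ gives $\Lambda_\gamma$. ∎

**Proof of Theorem 3.1 b).** Put
$$Q_n=\sum_j(V_j/b_n)^2\,\mathbf 1\{V_j>\tau\}\,\|G^{X_j}\|_1^2 .$$
By (7.1) and (7.6), the terms with $V_j\le\varepsilon b_n$ have total expectation at most $C\varepsilon+o(1)$, for any fixed $\varepsilon>0$. Thus $Q_n=O_{\mathbb P}(1)$ in every dimension. For $d\ge2$, Proposition 7.5 gives $Q_n\xrightarrow{\mathcal D}\Lambda_1$ as in part c).

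We have $\|U\|_1=\|U/m\|_0$ and $H+a^+=Gp+a$, so
$$\|H+GL^++a^+\|_0^2=\|H\|_0^2+\|GL^+\|_0^2+\|a^+\|_0^2+2\langle H,a^+\rangle_0+2\int G^2pL^++2\langle a,GL^+\rangle_0 .$$
By Proposition 7.6 this equals $\|H\|_0^2+\ell_n^2Q_n+O_{\mathbb P}(\mu_n)$, which is $O_{\mathbb P}(r^{2d})$ by Proposition 7.4. Since $\|GL^-\|_0=O_{\mathbb P}(r^{-3d/2})$, (7.7) shows that the same expansion holds for $\|U\|_1^2$.

For each coordinate $t_i$ we have $|\langle U,t_i\rangle_1|\le C\|U\|_{3/2}=O_{\mathbb P}(1)$, by the proof of part a). Proposition 7.2 therefore gives $T_{n,1}=\|U\|_1^2+O_{\mathbb P}(1)$. Together with Proposition 7.4,
$$T_{n,1}-c_n=\big(\|H\|_0^2-\mathbb E\|H\|_0^2\big)+\ell_n^2Q_n+O_{\mathbb P}(\mu_n),$$
where the first term, divided by $r^{d/2}$, converges to $\mathrm N(0,u_d)$.

Now $\ell_n$ is a constant multiple of $r^{d-2}$. If $d\le2$, then $\ell_n^2+\mu_n=o(r^{d/2})$. If $d\ge3$, then $r^{d/2}+\mu_n=o(\ell_n^2)$. The assertion follows. ∎

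**Proof of Theorem 3.2.** a) Choose $\lambda\in(1,2\gamma)$. By (7.5), $f\mapsto\langle f,1\rangle_\gamma$ is continuous on $\mathrm L^2_\lambda$. Apply Theorem 3.1 a) with the weight $w_\lambda$. The variance is $\iint\mathcal C(s,t)w_\gamma(s)w_\gamma(t)\,ds\,dt=\sigma^2$.

c) Use (7.5) and (7.9) with $\lambda$ slightly below $2\gamma$. Up to $o_{\mathbb P}(1)$, the normalized statistic equals
$$\frac n{b_n^{1/(2\gamma)}}\langle GM,1\rangle_\gamma=\sum_j\Big(\frac{V_j}{b_n}\Big)^{1/(2\gamma)}\big\langle G^{X_j/(2\gamma)},1\big\rangle_\gamma .$$
As $1/(2\gamma)>1$, (7.1) and (7.6) again reduce the problem to the $k$ largest observations. By Proposition 7.5, their inner products converge to independent $\mathrm N(0,s_\gamma^2)$ variables if $d\ge2$, and to one common such variable if $d=1$.

b) The term $t^\top\beta_n$ integrates to zero against $w_{1/2}=1/m$. Proposition 7.2 and (7.5), with $\lambda$ slightly below 1, give $\widetilde T_{n,1/2}=\int U/m+o_{\mathbb P}(1)$. By (7.7) and Proposition 7.6,
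$$\widetilde T_{n,1/2}=\int H+\int GL^++O_{\mathbb P}(\mu_n^{1/2}),\qquad \mu_n^{1/2}=o(r^{d/2}).$$
Proposition 7.5 gives $r^{-d/2}\int H\xrightarrow{\mathcal D}\mathrm N(0,v_d)$. If $d\le3$, then $\int GL^+=O_{\mathbb P}(\mu_n)=o_{\mathbb P}(r^{d/2})$, and we are done.

Let $d\ge4$, and let $L^\varepsilon$ be the part of $L^+$ with $V_j\le\varepsilon b_n$. Take $G'$ from Proposition 7.3. Then $\int(G-G')L^\varepsilon=o_{\mathbb P}(1)$, because $\int L^+=O_{\mathbb P}(\mu_n)$. By (7.1) and Schur's test, the covariance operator of $G'$ is bounded on $\mathrm L_0^2$. Since $G'$ is independent of $L^\varepsilon$,
$$\mathbb E\Big(\int G'L^\varepsilon\Big)^2\le C\,\mathbb E\|L^\varepsilon\|_0^2\le C(\varepsilon\ell_n^2+\mu_n)$$
for large $n$. Here the diagonal terms of $\|L^\varepsilon\|_0^2$ are bounded by (7.6), and the others by (7.13) below. Note that $\mu_n=o(\ell_n^2)$.

The rest of $\ell_n^{-1}\int GL^+$ is $\sum_j(V_j/b_n)\mathbf 1\{V_j>\varepsilon b_n\}\langle G^{X_j},1\rangle_{1/2}$. By Proposition 7.5 it converges to $s_{1/2}\sum_i\Gamma_i^{-1}\mathbf 1\{\Gamma_i<1/\varepsilon\}N_i$, jointly with $r^{-d/2}\int H$, and the two limits are independent. Let $\varepsilon\to0$. It remains to observe that $r^{d/2}=2\ell_n$ if $d=4$, and $r^{d/2}=o(\ell_n)$ if $d\ge5$. ∎

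**Proof of Theorem 5.1.** We verify (R) with $\beta_n=0$ and $\delta_n=\widehat\theta_n-\theta_0$. Put $E_k=P_j^{-1}\partial_kP_j$. Then
$$\partial_kP_j^{-1}=-E_kP_j^{-1},\qquad \partial_l\partial_kP_j^{-1}=(E_kE_l+E_lE_k-P_j^{-1}\partial_l\partial_kP_j)P_j^{-1}.$$
Expand $P_j^{-1}(\widehat\theta_n)P_j(\theta_0)X_j$ around $\theta_0$. The linear term has $B_{j,k}=-E_k(\theta_0)$. The remainder is at most $|\delta_n|^2D_j|X_j|$, where $D_j=\sum_{k,l}\sup_\theta|(\partial_l\partial_kP_j^{-1})P_j(\theta_0)|$ and the supremum is over the ball in (G.3). Hölder's inequality and (G.3) give the required moments.

By (G.2), the initial values change the residual by at most $C\varrho^j|Z_j|\le\Xi\varrho^{j/2}$. Here $\Xi=C\sup_j\varrho^{j/2}|Z_j|$ is finite a.s., since $\sum_j\varrho^{j\varsigma/2}\mathbb E|Z_j|^\varsigma<\infty$.

The preceding proofs use only (R), apart from the contribution $-s^\top t$ of $\beta_n$ to the kernel. This term does not affect $\sigma^2$. ∎

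### 7.2 Some auxiliary results

**Proposition 7.1.** *Let $F=n^{-1/2}\sum_{j\le n}f_j$, where the $f_j$ are smooth random functions on $\mathbb R^d$. Suppose that their partial derivatives of order at most $d$ are, at each $t$, martingale differences with second moments bounded uniformly in $j$ and $t$. Then $\sup_t|F(t)|/(1+|t|)^d=O_{\mathbb P}(1)$. In particular, this holds for $F=G$.*

*Proof.* By Sobolev's inequality, $\mathbb E\sup F^2\le C$ on every unit cube. Sum over the cubes, using $\sum_{z\in\mathbb Z^d}(1+|z|)^{-2d}<\infty$. ∎

**Proposition 7.2.** *Under (R), for $\gamma>0$ and $0<c<\min\{1/2,\gamma/(1+\gamma)\}$,*
$$\|U_n-U-\sqrt n\,t^\top\beta_n\|_\gamma=O_{\mathbb P}\big(n^{(1/\gamma-1)_+-c}\big).$$

*Proof.* Put $\Delta_j=Y_{n,j}-X_j$, $\Delta_j'=\beta_n+\sum_k\delta_{n,k}B_{j,k}X_j$ and
$$z_j=\eta^j+\frac1n\Big(1+D_j+\sum_k|B_{j,k}|^2\Big)(1+|X_j|)^2 .$$
Then $z_j\ge1/n$ and $\mathbb E\sum_jz_j=O(1)$. We work on an event of probability arbitrarily close to one on which all quantities of order $O_{\mathbb P}(1)$ are bounded by constants. On it,
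$$|\Delta_j-\Delta_j'|+|\Delta_j|^2\le Cz_j,\qquad |\Delta_j|\le C\min(1,\sqrt n\,z_j).$$
Let $\omega$ denote any function of the form $Ce^{C|t|}$, and put
$$e_j(t)=\frac{e^{t^\top X_j}}{m(t)},\qquad \widehat M(t)=\sum_jz_je^{t^\top X_j}\ge M(t),\qquad \widehat B=\frac1{\sqrt n}\sum_{j,k}\delta_{n,k}B_{j,k}=O_{\mathbb P}(1).$$
With $G_n=\sqrt n(R_n-1/m)$ and $A_n=\sqrt n(M_n/m-1)$, Taylor's formula gives
$$\Big|G_n-G+\frac1{\sqrt n}\sum_j\sin(t^\top X_j)\,t^\top\Delta_j'\Big|\le\frac\omega{\sqrt n},$$
$$|M_n-M|+\Big|A_n-A-\frac1{\sqrt n}\sum_je_j\,t^\top\Delta_j'\Big|\le\frac{\omega\widehat M}{\sqrt n}.$$
Apply Proposition 7.1 to the martingale differences $\sin(t^\top X_j)$ and $B_{j,k}(X_j\sin(t^\top X_j)-t/m(t))$. This yields $|G_n-G+t^\top\widehat Bt/m|\le\omega/\sqrt n$, and hence $|G_n|\le\omega$.

Now $U_n-U=(G_n-G)M+G_n(M_n-M)+A_n-A$. Up to an error bounded by $\omega\widehat M/\sqrt n$, the difference $U_n-U-\sqrt n\,t^\top\beta_n$ therefore equals
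$$(\sqrt n\,t^\top\beta_n-t^\top\widehat Bt)(L-1)+\sum_k\sqrt n\,\delta_{n,k}\,\frac1n\sum_jt^\top B_{j,k}(e_jX_j-t).$$
Since $\mathbb E[e_j(t)X_j]=t$, the inner sum is a martingale. By (7.2)–(7.4), the displayed expression has norm $O_{\mathbb P}(n^{1/q-1})$ for $1<q<1+\gamma$, $q\le2$.

Finally, for $s<1$, (7.2) gives
$$\|\omega\widehat M\|_\gamma\le C\,V_{(1)}^{(1/\gamma-s)_+}\sum_jz_je^{C|X_j|}V_j^s .$$
The sum has bounded expectation, and $V_{(1)}=O_{\mathbb P}(b_n)$. Take $s$ close to 1. ∎

**Proposition 7.3.** *On an enlarged probability space there is an i.i.d. $\mathrm N_d(0,\mathrm I_d)$ sample $X_1',\dots,X_n'$, independent of $\mathcal E_n$, whose versions $G',H'$ of $G,H$ satisfy*
$$\sup_t|G-G'|+\|H-H'\|_0+\int|H-H'|=O_{\mathbb P}(n^{-1/3}).$$

*Proof.* Let $(X_j^*)$ be an independent copy of $(X_j)$. Interchange $X_j$ and $X_j^*$ whenever one of them has norm greater than $\rho$, and call the resulting pair $(X_j',X_j'')$. The rule is symmetric, so the new pair is again independent standard normal. Moreover, $X_j\mathbf 1\{|X_j|>\rho\}=X_j''\mathbf 1\{|X_j''|>\rho\}$. This proves the independence.

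For a function $f$ with values in a normed space,
$$\mathbb E\Big\|\frac1{\sqrt n}\sum_j\big(f(X_j)-f(X_j')\big)\Big\|\le2\sqrt n\,\mathbb P(V>\tau)\Big(\mathbb E\|f(X)\|+\sup_{|x|>\rho}\|f(x)\|\Big).$$
Use $n\mathbb P(V>\tau)=O(r^{9d})$, (7.8) and $\mathbb EV^{1/2}<\infty$. ∎

**Proposition 7.4.** *The covariance operator of $H$ on $\mathrm L_0^2$ has norm $O(1)$, and*
$$\mathbb E\|H\|_0^2=c_n+O(\mu_n),\qquad \operatorname{Var}\int H\sim v_dr^d,\qquad \frac{\|H\|_0^2-\mathbb E\|H\|_0^2}{r^{d/2}}\xrightarrow{\mathcal D}\mathrm N(0,u_d).$$

*Proof.* The covariance kernel of $H$ is $K=K_0+K_1$, where
$$K_0(s,t)=\frac{p(s)p(t)}{2m(s+t)}+\frac{\frac12p(s)p(t)+p(s+t)}{m(s-t)},\qquad K_1(s,t)=J(s,t)+J(t,s)-\frac{4p(s)p(t)}{m(s)m(t)},$$
and, after an exponential change of measure,
$$J(s,t)=\frac{p(s)}{m(t)}\,\mathbb E\big[\cos(s^\top(X+t))\mathbf 1\{|X+t|\le\rho\}\big].$$
The last expectation is at most $1/m(s)+1-p(t)$ in absolute value. Distinguishing $|t|\le\rho/2$ and $|t|>\rho/2$ shows that $(1-p(t))/m(t)\le Cn^{-1/9}m(t)^{-1/2}$. Consequently $\iint|K_1|$, $\iint K_1^2$ and $\int|K_1(t,t)|\,dt$ are $O(1)$. Schur's test applied to $K_0$ now bounds the operator norm.

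The trace is $\frac12\int p^2+2^{-d}\kappa_d\rho^d+O(1)$. Let $\mathbb B$ be the centred ball of radius $\rho$, and let $X^*$ be an independent copy of $X$. Then $\int p^2=\mathbb E\operatorname{vol}(\mathbb B\cap(\mathbb B+X-X^*))$. Slicing parallel to $z$ gives
$$\operatorname{vol}(\mathbb B\cap(\mathbb B+z))=\kappa_d\rho^d-\kappa_{d-1}\rho^{d-1}|z|+O(\rho^{d-3}|z|^3),$$
with $\kappa_0=1$. Since $\kappa_{d-1}\mathbb E|X-X^*|=d\kappa_d/\sqrt\pi$, the trace is $c_n+O(\mu_n)$.

In the two terms of $K_0$, substitute $s=\rho y$ and, respectively, $t=-s+z$ and $t=s+z$. For fixed $z$, $p(\rho y+z)\to\mathbf 1\{|y|<1\}$ in $\mathrm L^1(dy)$. The product of the two terms has bounded integral. Dominated convergence in $z$ gives
$$\rho^{-d}\iint K\to(2\pi)^{d/2}\kappa_d\big(\tfrac12+\tfrac12+2^{-d}\big)=v_d,\tag{7.11}$$
$$\rho^{-d}\iint K^2\to\pi^{d/2}\kappa_d\big(\tfrac14+\tfrac14+2\cdot2^{-d}\big)=\frac{u_d}2 .\tag{7.12}$$

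For a centred Gaussian element with kernel $K$, the squared norm has the law of $\sum_i\lambda_iN_i^2$, where $\max_i\lambda_i=O(1)$ and $2\sum_i\lambda_i^2\sim u_dr^d$. By Lyapunov's theorem it has the asserted normal limit.

We transfer this to $H$ by Lindeberg's method, replacing the summands $h_{X_j}/\sqrt n$ one at a time by independent Gaussian elements with the same covariance. The map $f\mapsto\exp(iur^{-d/2}\|f\|_0^2)$ has third derivative bounded by $C(1+\|f\|_0^3)$. By (7.8), the original summands have norm at most $Cr^{-4d}$. Their third absolute moments therefore sum to $O(r^{-3d})$, while those of the Gaussian summands sum to $O(n^{-1/2}r^{3d/2})$. Every intermediate sum has fourth moment $O(r^{2d})$. The total replacement error is thus $O(r^{3d/2}\cdot r^{-3d})=o(1)$. ∎

**Proposition 7.5.** *Let $\gamma>0$, and let all points below be $\mathcal E_n$-measurable.*

*a) We have $\|G^{x_n}\|_\gamma=O_{\mathbb P}(1)$. If $|x_n-y_n|=o_{\mathbb P}(1)$, then $\|G^{x_n}-G^{y_n}\|_\gamma=o_{\mathbb P}(1)$.*

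*b) Suppose that $|x_{n,i}|\to\infty$ and $|x_{n,i}\pm x_{n,j}|\to\infty$ in probability for distinct $i,j\le k$. Then, in $\mathbb R\times(\mathrm L^2_\gamma)^k$,*
$$\Big(r^{-d/2}\int H,\;G^{x_{n,1}},\dots,G^{x_{n,k}}\Big)\xrightarrow{\mathcal D}\big(\sqrt{v_d}\,N,\;\xi_1,\dots,\xi_k\big).$$
*This holds jointly with any $\mathcal E_n$-measurable random vectors that converge in distribution, and the two limits are independent.*

*Proof.* By Proposition 7.3 we may replace $G,H$ by $G',H'$ and condition on $\mathcal E_n$. Passing to subsequences, we may then treat the points as deterministic. Part a) follows from
$$\mathbb EG(t)^2\le1,\qquad \mathbb E(G(s)-G(t))^2\le|s-t|^2 .$$
These bounds also show that the shifted processes are approximated in mean square in $\mathrm L^2_\gamma$, uniformly in $n$, by step functions based on finitely many of their values. For b) it therefore suffices to consider finite-dimensional distributions.

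All summands tend to zero uniformly, by (7.8). The covariances of the shifted processes converge to those of $\xi_1,\dots,\xi_k$ by (7.1), and the variance of the first component converges to $v_d$ by (7.11). Finally,
$$|\mathbb E\,h_X(t)\cos(s^\top X)|\le\frac1{2m(s-t)}+\frac1{2m(s+t)}+\frac3{m(t)} .$$
So the covariance of $r^{-d/2}\int H$ and $G(s)$ is $O(r^{-d/2})$, uniformly in $s$. The Lindeberg–Feller theorem applies. ∎

**Proposition 7.6.** *With $Q_n$ as in the proof of Theorem 3.1 b), we have*

*a) $\|GL^-\|_0+\int|GL^-|=O_{\mathbb P}(r^{-3d/2})$;*

*b) $\|a^+\|_0^2+(\int a^+)^2+\langle H,a^+\rangle_0^2=O_{\mathbb P}(\mu_n)$;*

*c) $\int(1+G^2)L^+=O_{\mathbb P}(\mu_n)$ and $\|GL^+\|_0^2=\ell_n^2Q_n+O_{\mathbb P}(\mu_n)$;*

*d) $\langle a,GL^+\rangle_0=o_{\mathbb P}(1)$.*

*Proof.* a) Since $\mathbb E[V\mathbf 1\{V\le v\}]=(2\pi)^{-d/2}\kappa_d(2\log v)^{d/2}$,
$$\mathbb E\|(1+|t|)^{2d}L^-\|_0^2\le Cr^{4d}\,\frac\tau n\,\mathbb E[V\mathbf 1\{V\le\tau\}]\le Cr^{-3d}.$$
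Apply Proposition 7.1 and the Cauchy–Schwarz inequality.

For the remaining parts put $\tau'=nr^d$. Then $\mathbb P(V_{(1)}>\tau')=O(r^{-2})$, so the terms with $V_j>\tau'$ are absent with probability tending to one. The function $\bar p(t)=\mathbb E[V\phi_X(t)\mathbf 1\{\tau<V\le\tau'\}]$ satisfies $0\le\bar p\le1$, and hence
$$\int\bar p^{\,2}\le\int\bar p=(2\pi)^{d/2}\,\mathbb E[V\mathbf 1\{\tau<V\le\tau'\}]=O(\mu_n).\tag{7.13}$$

b) The centred part of $a^+$ over $\tau<V_j\le\tau'$ has a norm and an integral with second moments $O(\mu_n)$, by (7.13). The centring function of the absent terms has a norm and an integral bounded by
$$C\sqrt n\,\mathbb E[V^{1/2}\mathbf 1\{V>\tau'\}]=O(r^{d/2-2}).$$
This proves the first two bounds. For the third, replace $H$ by $H'$. Since $a^+$ is $\mathcal E_n$-measurable, Proposition 7.4 gives $\mathbb E[\langle H',a^+\rangle_0^2\mid\mathcal E_n]\le C\|a^+\|_0^2$.

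c) Delete the terms with $V_j>\tau'$. By (7.1), the first integral has expectation at most $C\int\bar p$. The diagonal part of $\|GL^+\|_0^2$ is $\ell_n^2Q_n$. Its off-diagonal part is nonnegative and, by (7.1), has expectation at most $C\int\bar p^{\,2}$. Now use (7.13).

d) By c), $\sup L^+\le n^{-1}\sum_jV_j\mathbf 1\{V_j>\tau\}=O_{\mathbb P}(\mu_n)$. Split the integral at $|t|=3r/4$, and bound $G$ by Proposition 7.1.

On $|t|>3r/4$, use $\mathbb E|a(t)|\le2\sqrt n/m(t)$ and $m(t)\ge n^{9/16}$. Integration shows that this region contributes $O_{\mathbb P}(n^{-1/20})$.

On $|t|\le3r/4$, every $X_j$ with $V_j>\tau$ satisfies $\phi_{X_j}(t)\le e^{-(\rho-3r/4)^2/2}=n^{-1/16+o(1)}$. Moreover, $\|a\|_0=O_{\mathbb P}(r^{d/2})$, by b) and $\mathbb E\|a^-\|_0^2\le C\,\mathbb E[V\mathbf 1\{V\le\tau\}]$. By the Cauchy–Schwarz inequality, this region also contributes $O_{\mathbb P}(n^{-1/20})$. ∎
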